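\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcounter{fact}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{corollary}[fact]{Corollary}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pol}{\mathcal P}

\title{Lozenge Tiling Function Ratios for Dilated Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that dilating an arbitrary region of the triangular lattice by an odd prime $p$ raises its number of lozenge tilings to the $p$th power modulo $p^4$. For $p\ge5$ the next $p$-adic digit is given by a Bernoulli number and the variance of the volume of a random tiling, and the $k$th successive dilation satisfies the congruence modulo $p^{4k}$. We also prove an analogue of Lucas' theorem for every family of polygons. No product formula is assumed, so the results cover hexagons with dents on all six sides and regions with holes.
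\end{abstract}

\section{Introduction}

By a \emph{region} we mean a finite union of unit triangles of the triangular lattice. Two unit triangles with a common edge form a \emph{lozenge}, and a \emph{tiling} is a partition of a region into lozenges. We write $\M(R)$ for the number of tilings of $R$, and $nR$ for the image of $R$ under dilation by $n$. For the hexagon with sides $a,b,c,a,b,c$, MacMahon \cite{Ma} found the value
\begin{equation}\label{eq:mac}
P(a,b,c)=\frac{H(a)H(b)H(c)H(a+b+c)}{H(a+b)H(b+c)H(c+a)},\qquad H(n)=\prod_{j=1}^{n-1}j^{\,n-j}.
\end{equation}

Few regions have such a formula. Condon \cite{Co} showed that for a hexagon with dents on two alternate sides, a certain \emph{ratio} of tiling numbers is still a product. He also reported that the factorization disappears once there are dents on further sides. It is natural to ask which consequences of a product formula persist when the formula itself does not.

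A product formula controls arithmetic. The model case is that of binomial coefficients. They satisfy the Wolstenholme--Ljunggren congruence $\binom{pa}{pb}\equiv\binom ab \pmod{p^3}$ for primes $p\ge5$, and by Lucas' theorem their residues can be read from base $p$ digits; see \cite{Gr}. We show that tiling numbers have both properties in general. For every tileable region and every odd prime $p$,
\[
\M(pR)\equiv \M(R)^p \pmod{p^4}.
\]
Moreover, in every family of polygons, a finite automaton computes $\pm\M(R)$ modulo a given power of $p$ from the digits of the coordinates of the sides.

The congruence also holds for $p=2$ when $R$ has no holes, which gives a small example. The five plane partitions of shape $(2,1)$ with entries at most $1$ are the tilings of an L-shaped region $R$. The tilings of $2R$ are the plane partitions of shape $(4,4,2,2)$ with entries at most $2$. Their number is the prime $953$, and $953-5^2=2^5\cdot29$.

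Earlier ratio theorems, such as those in \cite{Co,LR,CLR,BL}, concern special families, and for arbitrary dents one has the determinantal formulas of Ciucu and Fischer \cite{CF}. For hexagons without dents, the congruence modulo $p^{4k}$ was conjectured by Bala \cite{Ba}; that case is accessible through \eqref{eq:mac}. The closest precedent for our automaton is the theory of $p$-fractals of Monsky and Teixeira \cite{MT}. It treats colengths of ideals in characteristic $p$, whereas we need determinants modulo prime powers.

We borrow three ideas. Representing triangles by monomials is due to Okounkov \cite{Ok} and to Cook and Nagel \cite{CN}. Dimer models with matrix weights are studied by Douglas, Kenyon and Shi \cite{DKS}. For regions described by Schur functions, Corollary \ref{roots} below is a case of Littlewood's factorization at roots of unity \cite{Li}.

\section{Further Background}

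We draw the lattice in the plane $x+y+z=0$, so that lattice lines are the lines on which one coordinate is an integer. A unit triangle is labeled by the integer parts $a=(i,j,k)$ of the coordinates of its interior points. It is \emph{up-pointing} if $i+j+k=-1$ and \emph{down-pointing} if $i+j+k=-2$. A down-pointing triangle $a$ forms lozenges of \emph{types} $x,y,z$ with $a+e_x$, $a+e_y$, $a+e_z$ respectively.

The number of lozenges crossing a given lattice line is the same in all tilings of $R$, as one sees by counting the triangles on one side of it. Hence so are the numbers $N_x,N_y,N_z$ of lozenges of each type.

The \emph{volume} $\vol(\mu)$ of a tiling $\mu$ is the sum of the coordinate $k$ over its lozenges of type $x$. For a simply connected region this is the number of cubes in the corresponding stack, up to sign and an additive constant. Let $\Var(R)$ be the variance of the volume of a uniformly random tiling. Note that $\M(R)^2\Var(R)$ is an integer.

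Give each lozenge contained in $R$ a sign. The signed adjacency matrix $K=K_x+K_y+K_z$ maps down-pointing to up-pointing triangles, with one summand for each type. We use the following form of Kasteleyn's theorem \cite{Ka}.

\begin{lemma}\label{kast}
Suppose that along each simple cycle of the adjacency graph of $R$, the product of the signs is $(-1)^m$, where $m$ counts the enclosed unit triangles that are not in $R$. Then all tilings contribute the same sign to $\det K$.
\end{lemma}

\begin{proof}
Two tilings differ along disjoint cycles. A cycle of length $2l$ changes the sign of the permutation by $(-1)^{l+1}$. By Euler's formula, the number of unit triangles it encloses has the parity of $l+1$. Those which belong to $R$ are paired by either tiling, so $l+1\equiv m\pmod 2$.
\end{proof}

Such signs can be chosen coarsely. Suppose the plane is cut edge-to-edge into convex lattice cells, and $R$ is a union of cells. Draw the adjacency graph of the cells of $R$. From each omitted cell that lies in a hole and has an odd number of triangles, draw a generic ray. Give an edge of the graph the sign $-1$ if the rays cross it an odd number of times. Assign that sign to every lozenge crossing the corresponding side, and assign $+1$ to lozenges inside cells. Any cycle of unit triangles can be deformed to a closed walk of cells without meeting an omitted cell, so Lemma \ref{kast} applies.

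The cells of $nR$ may be taken to be the dilated unit triangles, each of which contains $n^2$ triangles. Thus for odd $n$ the same signs serve for $R$ and $nR$. Call $R$ \emph{even} if each bounded component of the union of the omitted closed triangles contains an even number of triangles. Regions without holes are even. If $R$ is even, the signs $+1$ serve for every $nR$. We say $n$ is \emph{admissible} if $n$ is odd or $R$ is even, and we use these signs. For tileable $R$ we order the triangles so that $\det K=\M(R)$.

We need three standard facts.
\begin{enumerate}
\item Square matrices over a commutative ring with isomorphic cokernels have determinants generating the same ideal (Fitting's lemma).
\item For a prime $p\ge5$, the sums $S_j=\sum_{r=1}^{p-1}r^{-j}$ satisfy Glaisher's congruences \cite{Gl}
\[
S_1\equiv-\tfrac13p^2\mathcal B_{p-3}\ (\mathrm{mod}\ p^3),\quad
S_2\equiv\tfrac23p\,\mathcal B_{p-3}\ (\mathrm{mod}\ p^2),\quad
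S_3\equiv0\ (\mathrm{mod}\ p),
\]
where $\mathcal B_j$ is the $j$th Bernoulli number.
\item The class of functions computed by finite automata from base $p$ digits is closed under integer linear substitutions, and under definition by cases using linear equations, inequalities and congruences \cite{BHMV}.
\end{enumerate}

\section{Main Results}

We begin with an exact expression for the tilings of $nR$ as a determinant on $R$ itself. Let $\Pol_s$ denote the polynomials in $t$ of degree less than $s$. For $h=1+h_1t+\dots+h_nt^n$, define operators $B_h,C_h$ on $\Pol_n$ by
\[
hv=t^nB_hv+C_hv .
\]
In the monomial basis, $B_h$ is upper triangular with diagonal entries $h_n$, and $C_h$ is lower triangular with diagonal entries $1$. Put
\[
W_R[h]=\det\,(K_x\otimes B_h+K_y\otimes C_h+K_z\otimes I).
\]
For each $n$ this is a polynomial in $h_1,\dots,h_n$ with integer coefficients.

\begin{proposition}\label{dilation}
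Let $R$ be tileable and $n$ admissible. In $nR$, give weight $u_{k\bmod n}$ to each lozenge of type $x$ with third coordinate $k$, and weight $1$ to all other lozenges. Then the total weight of the tilings of $nR$ is $W_R\big[\prod_{r=0}^{n-1}(1+u_rt)\big]$.
\end{proposition}

In particular, when $mn$ is admissible,
\begin{equation}\label{eq:W}
\M(nR)=W_R[(1+t)^n],\qquad W_{mR}[h]=W_R[h^m].
\end{equation}
The second identity holds because its two sides count the tilings of $mnR$ with the same weights.

\begin{corollary}\label{roots}
If $R$ is tileable, $n$ is admissible and $\zeta$ is a primitive $n$th root of unity, then $\sum_\mu\zeta^{\vol(\mu)}=\M(R)^n$, where $\mu$ runs over the tilings of $nR$.
\end{corollary}

\begin{proof}
For $u_r=\zeta^r$ we get $B_h=(-1)^{n-1}I$ and $C_h=I$. So $W_R[h]=((-1)^{(n-1)N_x}\M(R))^n=\M(R)^n$.
\end{proof}

The corollary implies $\M(pR)\equiv\M(R)^p$ modulo $p$. Our main theorem says that much more is true.

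\begin{theorem}\label{main}
Let $R$ be a tileable region and $p$ a prime. If $p=2$, assume that $R$ is even.
\begin{enumerate}
\item[(a)] $\M(pR)\equiv\M(R)^p\pmod{p^4}$.
\item[(b)] If $p\ge5$, then
\[
\M(pR)\equiv\M(R)^p\big(1-12\,p^4\,\mathcal B_{p-3}\Var(R)\big)\pmod{p^5}.
\]
\item[(c)] If $p\ge5$, then $\M(p^kR)\equiv\M(p^{k-1}R)^p\pmod{p^{4k}}$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

Our second theorem allows the sides to move independently. To state it, translate the plane to $x+y+z=N$, where $N=p^e$ is large enough that everything lies in the triangle $x,y,z\ge0$. Take a fixed number of lattice lines in each direction, and call the constant coordinate of a line its \emph{position}. A \emph{polygonal family} is specified by a combinatorial type for the arrangement of these lines and a choice of bounded cells. Its members are the unions of the chosen cells, as the positions vary within the type. Holes are allowed.

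\begin{theorem}\label{lucas}
For each polygonal family and each prime power $p^\kappa$, there is a finite automaton which reads the base $p$ digits of $N$ and of the positions, and outputs the pair of residues $\pm\M(R)\bmod p^\kappa$.
\end{theorem}

Thus, for a fixed number of sides, divisibility of $\M(R)$ by a fixed integer is decided in $O(\log N)$ steps. The Kasteleyn matrix can have on the order of $N^2$ rows.

\section{Groundwork}

For any union of triangles, call the cokernel of its weighted adjacency matrix its \emph{module}. It has one generator for each up-pointing triangle and one relation for each down-pointing triangle.

\begin{lemma}\label{triangle}
Let $\Delta=\{x\ge i_0,\ y\ge j_0,\ z\ge k_0\}$ have side $s$. Give lozenges of type $x$ with third coordinate $k$ the weight $u_k$, and all others weight $1$. Then
\[
(i_0+i,\,j_0+j,\,k_0+k)\longmapsto t^i\prod_{r=0}^{k-1}(-1-u_{k_0+r}t)
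\]
identifies the module of $\Delta$ with $\Pol_s$.
\end{lemma}

\begin{proof}
The map respects the relations, since $ut+1+(-1-ut)=0$. The relations express each row in terms of the previous one. So the row $k=0$ generates the module, and it maps to the basis $1,t,\dots,t^{s-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dilation}]
Temporarily replace the sign of each lozenge $\ell$ of $R$ by an indeterminate $w_\ell$. It multiplies the weights of the $n$ lozenges of $nR$ that cross the corresponding side. Let $h=\prod_r(1+u_rt)$.

An up-pointing triangle of $R$ dilates to a triangle with module $\Pol_n$. A down-pointing triangle $a$ dilates to the middle quarter of an up-pointing triangle $\Delta_a$ of side $2n$, whose module is $\Pol_{2n}$. The three corners of $\Delta_a$ are the dilates of $a+e_x$, $a+e_y$, $a+e_z$. By Lemma \ref{triangle}, their modules map to $\Pol_{2n}$ by multiplication by $t^n$, $1$ and $(-1)^nh$ respectively.

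Take a separate copy of $\Delta_a$ for each down-pointing $a$ in $R$, together with the dilates of the up-pointing triangles of $R$. Set each generator in a corner of $\Delta_a$ equal to $w_\ell$ times the same generator in the neighboring dilated triangle, or to $0$ if that neighbor is not in $R$. The relations inside the corners become redundant. The remaining relations are exactly those of $nR$. We have therefore presented the module of $nR$.

Since $\Pol_{2n}=t^n\Pol_n\oplus\Pol_n$, the identifications at the $x$ and $y$ corners eliminate the module of $\Delta_a$. The identification at the $z$ corner then leaves the presentation matrix
\[
K_x\otimes B_h+K_y\otimes C_h-(-1)^nK_z\otimes I .
\]
The sign in front of $K_z$ can be reversed by multiplying the rows and columns of each triangle $(i,j,k)$ by $(-1)^k$. By Fitting's lemma over $\Z[u,w]$, the adjacency determinant of $nR$ is $\pm W_R[h]$.

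To fix the sign, take a tiling $\mu$ of $R$ and consider the terms containing $\prod_{\ell\in\mu}w_\ell^n$. In $nR$ the only such term comes from the dilate of $\mu$, which has weight $h_n^{nN_x}$. In $W_R[h]$ the coefficient is
\[
\operatorname{sgn}(\mu)^n(\det B_h)^{N_x}(\det C_h)^{N_y}=\operatorname{sgn}(\mu)^nh_n^{nN_x}.
\]
Restoring the signs makes this term positive. By Lemma \ref{kast}, all tilings of $nR$ then contribute positively.
\end{proof}

From now on $R$ is tileable. Put $X=K^{-1}K_x$ and $Y=K^{-1}K_y$.

\begin{lemma}\label{variance}
$\Var(R)=-\tfrac12\tr(XYXY)$.
\end{lemma}

\begin{proof}
The sum of $i$ over the lozenges of type $x$ does not depend on the tiling. So the sum of $j$ over these lozenges has the same variance as the sum of $k$. Let $\theta$ and $\theta'$ multiply each triangle by its coordinate $j$ and $i$ respectively. Differentiating $\log\det(K_xe^{s\theta}+K_y+K_z)$ twice at $s=0$ gives
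\[
\Var(R)=\tr(X\theta^2)-\tr(X\theta X\theta).
\]
We have $[\theta,K]=K_y$, $[\theta,K_x]=0$ and $[\theta',K]=[\theta',K_x]=K_x$. Hence
\[
[\theta,X]=-YX,\qquad[\theta',X]=X-X^2 .
\]
Since $\theta'$ commutes with $\theta$, the second identity gives $\tr(X\theta^2)=\tr(X^2\theta^2)$. Therefore $\Var(R)=-\frac12\tr([\theta,X]^2)=-\frac12\tr(YXYX)$.
\end{proof}

The next lemma is the source of the exponent $4$.

\begin{lemma}\label{flat}
Let $h=1+t^n+f$, where $f=f_1t+\dots+f_{n-1}t^{n-1}$. Write $B_h=I+\beta$ and $C_h=I+\gamma$. As polynomials in the $f_j$,
\[
W_R[h]=\M(R)^n\Big(1+\tfrac12\Var(R)\tr\big([\beta,\gamma]^2\big)\Big)+(\text{terms of degree at least }5).
\]
The matrices $\beta,\gamma$ are linear in $f$, so there are no terms of degree $1$, $2$ or $3$.
\end{lemma}

\begin{proof}
We have $W_R[h]=\M(R)^n\det(I+X\otimes\beta+Y\otimes\gamma)$. Expand the logarithm of the last determinant as a formal series. A word of length $l$ in two letters contributes $(-1)^{l-1}/l$ times its trace at $(X,Y)$ times its trace at $(\beta,\gamma)$. Words using only one letter contribute nothing, because $\beta$ and $\gamma$ are nilpotent.

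For scalars $b,c$, the constancy of $N_x$ and $N_y$ gives
\[
\det(I+bX+cY)=(1+b)^{N_x}(1+c)^{N_y}.
\]
The logarithm of this has no mixed terms. So for $i,j\ge1$, the traces of the words with $i$ letters $X$ and $j$ letters $Y$ sum to zero.

If $i+j\le4$ and $(i,j)\ne(2,2)$, these words are cyclic rotations of one another, so each has trace zero. For $(i,j)=(2,2)$ we obtain $2\tr(X^2Y^2)=-\tr(XYXY)$. The logarithm therefore begins with
\[
-\tr(X^2Y^2)\tr(\beta^2\gamma^2)-\tfrac12\tr(XYXY)\tr(\beta\gamma\beta\gamma)
=-\tfrac14\tr(XYXY)\tr([\beta,\gamma]^2).
\]
Now apply Lemma \ref{variance}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{Part (a).} By \eqref{eq:W}, $\M(pR)$ is the value of $W_R[1+t^p+f]$ at $f_j=\binom pj$. Every $f_j$ is divisible by $p$. The polynomial has integer coefficients, and by Lemma \ref{flat} its nonconstant terms have degree at least $4$. This proves (a).

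\medskip\noindent\emph{Part (b).} Let $\tau$ be the value of $\tr([\beta,\gamma]^2)$ at $f_j=\binom pj$. It is divisible by $p^4$ and does not depend on $R$. Lemma \ref{flat} gives
\begin{equation}\label{eq:tau}
\M(pR)\equiv\M(R)^p\big(1+\tfrac12\tau\Var(R)\big)\pmod{p^5}.
\end{equation}
We determine $\tau$ from the unit hexagon, which has two tilings and variance $\frac14$. By \eqref{eq:mac},
\[
\frac{P(p,p,p)}{2^p}=\prod_{r=1}^{p-1}\Big(1+\frac pr\Big)^{2r-p}\Big(1+\frac{2p}r\Big)^{p-r}.
\]
With $\xi=p/r$, the $p$-adic logarithm of the $r$th factor is
\[
p\Big[\Big(\frac2\xi-1\Big)\log(1+\xi)+\Big(1-\frac1\xi\Big)\log(1+2\xi)\Big]
=p\Big[2\xi-\frac72\xi^2+\frac{35}6\xi^3-\frac{39}4\xi^4+\cdots\Big].
\]
The denominator of the coefficient of $\xi^j$ divides $j(j+1)$. So for $p\ge5$ the terms with $j\ge4$ vanish modulo $p^5$. Summing over $r$ and using Glaisher's congruences, we get
\[
2p^2S_1-\tfrac72p^3S_2+\tfrac{35}6p^4S_3\equiv-3p^4\mathcal B_{p-3}\pmod{p^5}.
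\]
Comparison with \eqref{eq:tau} gives $\tau/8\equiv-3p^4\mathcal B_{p-3}\pmod{p^5}$, which proves (b).

\medskip\noindent\emph{Part (c).} We prove the following statement by induction on $j\ge0$.

\begin{quote}
For every odd $n$, all coefficients of $W_{p^jR}[1+t^n+pf]-\M(p^jR)^n$, as a polynomial in $f_1,\dots,f_{n-1}$, are divisible by $p^{4j+4}$.
\end{quote}

For $j=0$ this follows from Lemma \ref{flat}. Let $j\ge1$ and put $R'=p^{j-1}R$. Write
\[
(1+t^n+pf)^p=1+t^{np}+p\,g,\qquad g=g_0+g_1+\dots+g_p,
\]
where $g_i$ is homogeneous of degree $i$ in the coefficients of $f$. The polynomial $g$ has integer coefficients and involves only $t,\dots,t^{np-1}$. For $i\ge1$,
\[
g_i=\binom pi p^{i-1}f^i(1+t^n)^{p-i}.
\]
Thus $g_i$ is divisible by $p^i$ when $i<p$, and $g_p$ is divisible by $p^{p-1}$.

By \eqref{eq:W} and the inductive hypothesis, applied with $np$ in place of $n$,
\[
W_{pR'}[1+t^n+pf]=W_{R'}[1+t^{np}+pg]=\M(R')^{np}+p^{4j}G(g),
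\]
where $G$ is a polynomial with integer coefficients. The part of $G(g)$ of degree $i$ in $f$ is divisible by $p^{\,i-\lfloor i/p\rfloor}$. Since $p\ge5$, this exponent is at least $4$ whenever $i\ge4$.

So on the left side, the parts of degree at least $4$ are divisible by $p^{4j+4}$. By Lemma \ref{flat} for the region $pR'$, the parts of degrees $1,2,3$ vanish, and the constant term is $\M(pR')^n$. This completes the induction.

Taking $j=k-1$, $n=p$ and $1+t^p+pf=(1+t)^p$ gives (c). \qed

\section{Proof of Theorem \ref{lucas}}

For nonnegative integers with $i+j+k\le N$, put
\[
U(i,j,k)=t^i(1+t)^k\,\Pol_{N-i-j-k}\subseteq\Pol_N .
\]
By Lemma \ref{triangle} with all weights $1$, this is the module of the triangle $\{x\ge i,\ y\ge j,\ z\ge k\}$, and inclusions of triangles induce inclusions of modules. Given vectors $c_1,\dots,c_A\in\Z^r$ and triples $\lambda_\alpha=(i_\alpha,j_\alpha,k_\alpha)$, define
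\begin{equation}\label{eq:Phi}
\Phi:\bigoplus_{\alpha=1}^AU(\lambda_\alpha)\to\Z^r\otimes\Pol_N,\qquad(v_\alpha)\mapsto\sum_\alpha c_\alpha\otimes v_\alpha .
\end{equation}
We first express $\M(R)$ as such a determinant, and then compute the determinant digit by digit.

\begin{lemma}\label{cells}
Let $R$ belong to a polygonal family and have equally many triangles of each orientation. Then $\M(R)=|\det\Phi|$ for a map \eqref{eq:Phi}. The triples $\lambda_\alpha$ are fixed integer linear functions of $N$ and the positions, and the vectors $c_\alpha$ depend only on the parities of these numbers.
\end{lemma}

\begin{proof}
Let $\Delta_\sigma$ be the smallest up-pointing triangle containing the cell $\sigma$. Then $\sigma$ is obtained from $\Delta_\sigma$ by removing at most three corner triangles with disjoint interiors. A removed corner stands on a side of $\sigma$. If $\sigma'$ is the cell of $R$ across that side, then the corner lies in $\Delta_{\sigma'}$ and its base row lies in $\sigma'$.

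Use the coarse signs of Section 2. They depend only on the parities of the areas of the cells, hence on the parities of $N$ and the positions.

By Lemma \ref{triangle} and symmetry, the module of a corner is free on its base row. Identify this row in $\Delta_\sigma$ with the same row in $\Delta_{\sigma'}$, multiplied by the sign of the side. If there is no such $\sigma'$ in $R$, identify it with $0$. What remains is the module of $R$. So $K$ has the same cokernel as a map
\[
\bigoplus_{\text{corners}}U(\text{corner})\longrightarrow\bigoplus_{\sigma\subseteq R}U(\Delta_\sigma)
\]
whose blocks are signed inclusions or zero. The two sides have equal rank because $R$ has equally many triangles of each orientation.

Finally,
\[
\Pol_N=U(i,j,k)\oplus U(0,N-i,0)\oplus U(i,N-i-k,0)\oplus U(N-j,0,0).
\]
Hence each target $U(\Delta_\sigma)$ can be replaced by $\Pol_N$ if we add three summands to the source. This does not change the cokernel.
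\end{proof}

By fact 3 of Section 2, the next lemma completes the proof of Theorem \ref{lucas}.

\begin{lemma}
Fix $c_1,\dots,c_A$ and $p^\kappa$. When $N=p^e$ and $\Phi$ is square, a finite automaton computes $\pm\det\Phi\bmod p^\kappa$ from the digits of $N$ and the $\lambda_\alpha$.
\end{lemma}

\begin{proof}
We work over $\Z/p^\kappa$ and read the digits starting from the most significant. After each digit we have truncated data $(N,\lambda)$, which still satisfy $i_\alpha+j_\alpha+k_\alpha\le N$. Put $L=2\kappa$, and fix $D\ge L$ such that
\begin{equation}\label{eq:D}
p(D-\kappa+1)\ge D+\kappa p(L+1).
\end{equation}

\emph{The state.} Enlarge each summand $U(i,j,k)$ to $U(i,j,\bar k)$, where $\bar k=\max(k-L,0)$. Call the enlarged map $\bar\Phi$. An element of an enlarged summand has the form $t^i(1+t)^{\bar k}v$, with $v\in\Pol_d$ and $d=N-i-j-\bar k$. Its \emph{jets} are the following $3D$ linear functionals:
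\begin{itemize}
\item the coefficients of the remainder of $v$ modulo $(t(1+t))^D$;
\item the coefficients of $t^{d-1},\dots,t^{d-D}$ in $v$, taken to be zero for negative exponents.
\end{itemize}

Let $\delta$ be the number of columns of $\bar\Phi$ minus the number of rows. The final map $\Phi$ is square, and truncation rounds each coordinate down by less than $1$. Hence $0\le\delta\le(L+3)A$ at every stage.

The state consists of $\delta$, the numbers $\min(k_\alpha,L)$ and $k_\alpha\bmod p^\kappa$, and the list of all determinants formed by appending $\delta$ jets to $\bar\Phi$ as extra rows. The list is recorded up to one common sign. There are finitely many states, and the state at $N=1$ is determined by the first digits.

At the last stage, $U(i,j,k)$ is cut out of its enlargement by the condition $(1+t)^{\min(k,L)}\mid v$. The remainder modulo this monic polynomial is a linear function of the jets. So the state determines $\pm\det\Phi$.

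\emph{The transition.} Let $N'=pN$ and $\lambda'=p\lambda+\rho$, where the entries of $\rho$ are digits. Write polynomials in $t$ as $\sum_{a<p}t^av_a(t^p)$. This identifies the direct sum of $p$ copies of $\bar\Phi$ with a map $\hat\Phi$ into $\Z^r\otimes\Pol_{pN}$, whose summands are
\[
t^{pi}(1+t^p)^{\bar k}\,\Pol_{pd}.
\]
The jets of the $p$ copies record, for $\hat v\in\Pol_{pd}$, its remainder modulo $(t^p(1+t^p))^D$ and its top $pD$ coefficients.

We claim that
\[
(1+t)^{\bar k'}=(1+t^p)^{\bar k}g,
\]
where $g$ is monic of degree less than $p(L+1)$, is congruent modulo $p$ to a power of $1+t$, and is determined by the state and the digits. If $k<L$, take $g=(1+t)^{\bar k'}$. Otherwise write $\bar k'=pa+b$ with $0\le b<p$, so that $a\ge k-\kappa$. Define $\phi$ by $(1+t)^p=1+t^p+p\phi$. Then
\[
(1+t)^{\bar k'}=(1+t)^b\sum_{l<\kappa}\binom al(p\phi)^l(1+t^p)^{a-l}.
\]
Each exponent $a-l$ is at least $\bar k=k-2\kappa$. Also $p^l\binom al$ modulo $p^\kappa$ depends only on $a$ modulo $p^\kappa$. This proves the claim.

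Put $G=t^{\rho_x}g$. The new enlarged summand consists of the elements with $\hat v=Gv$, where $v\in\Pol_{d'}$. It is cut out by the vanishing of the remainder of $\hat v$ modulo $G$ and of the top $\rho_y$ coefficients of $\hat v$. Since $G$ is monic, the polynomials $Gt^l$ with $l<d'$, together with the bottom $\deg G$ and top $\rho_y$ monomials, form a unitriangular basis of $\Pol_{pd}$.

It follows that each determinant in the new list equals a determinant obtained from $\hat\Phi$, up to a sign common to the whole list. To form it, we append the functionals that cut out the new summands, and then any linear extensions of the chosen new jets.

All of these rows can be taken to be linear combinations of old jets.
\begin{itemize}
\item The top $D$ coefficients of $v$ can be read from the expansion of $\hat v/G$ at infinity. This uses only the top $\rho_y+D\le pD$ coefficients of $\hat v$.
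\item The remainders of $\hat v$ modulo $G$ and of $v$ modulo $(t(1+t))^D$ are determined by $\hat v$ modulo $G\,(t(1+t))^D$. This last polynomial divides $(t^p(1+t^p))^D$. Indeed $\rho_x+D\le pD$, and modulo $p^\kappa$ we have
\[
g\mid(1+t)^{\kappa\deg g},\qquad(1+t)^{p(D-\kappa+1)}\mid(1+t^p)^D,
\]
so \eqref{eq:D} applies.
\end{itemize}
The coefficients of these combinations depend only on the old state and the digits.

By multilinearity, the new determinants are known linear combinations of determinants formed by appending $p\delta$ old jets to $\hat\Phi$. Such a determinant vanishes unless $\delta$ of the jets belong to each of the $p$ copies. In that case it is a product of $p$ entries of the old list, times the sign that sorts the jets by copy, times a sign independent of the choice of jets. Hence the old state and the digits determine the new state.
\end{proof}

\section{Hexagons with Dents}

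Let $H_{a,b,c,t,\vec u,\vec v}$ be the dented hexagon of \cite{Co}, with unit dents at positions $\vec u$ and $\vec v$ along two sides. Dilation turns each unit dent into a triangular dent of side $p$. Up to forced lozenges, this is a run of $p$ adjacent unit dents. Let $\vec u^{\,(p)}$ be obtained from $\vec u$ by replacing each entry $u$ with $pu-p+1,\dots,pu$. Dents create no holes, so Theorem \ref{main} applies to every prime.

\begin{corollary}
For every prime $p$ and every tileable dented hexagon,
\[
\M\big(H_{pa,pb,pc,pt,\vec u^{\,(p)},\vec v^{\,(p)}}\big)\equiv\M\big(H_{a,b,c,t,\vec u,\vec v}\big)^p\pmod{p^4}.
\]
The corresponding congruence holds with dents on any of the six sides. \qed
\end{corollary}

Hexagons with a bounded number of triangular dents and holes, of arbitrary sizes, positions and orientations, fall into finitely many polygonal families. So Theorem \ref{lucas} covers them as well, including the cases left open in the final remarks of \cite{Co}.

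A skew Schur function $s_{\lambda/\mu}(1^m)$ counts the tilings of a strip of height $m$ with dents along its top and bottom. Let $\lambda^{(p)}$ be the diagram obtained from $\lambda$ by replacing each box with a $p\times p$ square. Whenever $s_{\lambda/\mu}(1^m)\neq0$, we obtain in the same way
\[
s_{\lambda^{(p)}/\mu^{(p)}}(1^{pm})\equiv s_{\lambda/\mu}(1^m)^p\pmod{p^4}.
\]

\section{Final Remarks}

The exponent in Theorem \ref{main}(a) cannot be raised. For the unit hexagon and $p=5$,
\[
P(5,5,5)-2^5=267227500=5^4\cdot427564,
\]
and $427564$ is not divisible by $5$. By part (b), a prime $p\ge5$ gives a congruence modulo $p^5$ for all regions at once exactly when $p$ divides the numerator of $\mathcal B_{p-3}$. These are the Wolstenholme primes, the smallest of which is $16843$.

We have not proved part (c) for $p=2,3$ and $k\ge2$. The argument needs $i-\lfloor i/p\rfloor\ge4$ for all $i\ge4$, which fails for those two primes. We have also not removed the sign in Theorem \ref{lucas}. It has no effect on questions of divisibility.

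\begin{thebibliography}{99}

\bibitem{Ba} P. Bala, comments on sequences A008793 and A352656, \emph{The On-Line Encyclopedia of Integer Sequences}.

\bibitem{BHMV} V. Bruy\`ere, G. Hansel, C. Michaux and R. Villemaire, Logic and $p$-recognizable sets of integers, \emph{Bull. Belg. Math. Soc.} 1 (1994).

\bibitem{BL} S. H. Byun and T. Lai, Lozenge tilings of hexagons with intrusions II: shuffling phenomenon, arXiv:2604.04163.

\bibitem{CF} M. Ciucu and I. Fischer, Lozenge tilings of hexagons with arbitrary dents, arXiv:1412.3945.

\bibitem{CLR} M. Ciucu, T. Lai and R. Rohatgi, Tilings of hexagons with a removed triad of bowties, arXiv:1909.04070.

\bibitem{Co} D. Condon, Lozenge tiling function ratios for hexagons with dents on two sides, arXiv preprint (2020).

\bibitem{CN} D. Cook II and U. Nagel, Signed lozenge tilings, arXiv:1507.02507.

\bibitem{DKS} D. Douglas, R. Kenyon and H. Shi, Dimers, webs, and local systems, \emph{Trans. Amer. Math. Soc.} 377 (2024).

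\bibitem{Gl} J. W. L. Glaisher, On the residues of the sums of the inverse powers of numbers in arithmetical progression, \emph{Quart. J. Math.} 32 (1900).

\bibitem{Gr} A. Granville, Arithmetic properties of binomial coefficients I: binomial coefficients modulo prime powers, in \emph{Organic Mathematics}, CMS Conf. Proc. 20 (1997).

\bibitem{Ka} P. W. Kasteleyn, Graph theory and crystal physics, in \emph{Graph Theory and Theoretical Physics}, Academic Press, 1967.

\bibitem{LR} T. Lai and R. Rohatgi, A shuffling theorem for lozenge tilings of doubly-dented hexagons, arXiv:1905.08311.

\bibitem{Li} D. E. Littlewood, \emph{The Theory of Group Characters and Matrix Representations of Groups}, Oxford, 1940.

\bibitem{Ma} P. A. MacMahon, \emph{Combinatory Analysis}, vol. 2, Cambridge, 1916.

\bibitem{MT} P. Monsky and P. Teixeira, $p$-Fractals and power series I: some 2 variable results, \emph{J. Algebra} 280 (2004).

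\bibitem{Ok} A. Okounkov, Noncommutative geometry of random surfaces, arXiv:0907.2322.

\end{thebibliography}

\end{document}
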